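# Topological Hochschild homology of the center: differential operators, TR and TC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kriz, Somberg and Zou constructed a twisted equivariant action of $THH(THC(R))$ on $THH(R)$. We show that there is an untwisted, cyclotomic action. For regular rings essentially of finite type, we prove that it identifies $THH(THC(R))$, up to completion, with the differential operators on $THH(R)$. For $R=\mathbb Z$ and $R=\mathbb F_p$, the completion is the full endomorphism spectrum. We also compute the homotopy groups of $TR^r$, $TR$ and $TC$ of $THC(k)$ for every perfect field $k$ of characteristic $p$. For $k=\mathbb F_p$, this corrects the previously stated answer.

## 1. Introduction

Write $\mathbb T$ for the circle group and $\otimes$ for the derived smash product. The topological Hochschild cohomology of an $E_1$-ring $R$ is the $E_2$-ring $THC(R)=\mathrm{Hom}_{R\otimes R^{op}}(R,R)$.

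We give $THH$ its genuine cyclotomic structure defined by norms [ABG]. We put $TR^r=THH^{C_{p^{r-1}}}$, with restriction $\mathsf R$ and Frobenius $\mathsf F$. As usual, $TR=\lim_{\mathsf R}TR^r$ and $TC=\mathrm{fib}(1-\mathsf F\colon TR\to TR)$.

### Previous results

Hu, Kriz, Somberg and Zou [HKSZ, Theorem 1] make $THH(THC(R))$ a genuine equivariant *twisted* algebra, with $THH(R)$ a twisted module. "Twisted" means that the product is allowed to depend on a point of the circle. Their Theorem 2 asserts that

$$
\begin{aligned}
TR^r_*(THC(\mathbb F_p))&=F(H\mathbb Z/p^r,H\mathbb Z/p^r)_*[y]\otimes\Gamma_{\mathbb Z/p^r}(\rho),\\
TR_*(THC(\mathbb F_p))&=(F(H\mathbb Z,H\mathbb Z)_*)^\wedge_p\otimes\Gamma_{\mathbb Z}(\rho)\otimes\Lambda_{\mathbb Z}(q),
\end{aligned}\tag{1}
$$

where $|y|=2$, $|\rho|=-2$ and $|q|=-1$.

Without genuine or cyclotomic structure, the action belongs to the Kontsevich–Soibelman calculus; see [Ho]. Rezchikov [Re] recently proved that the cap product is compatible with the cyclotomic structure map. For ordinary Hochschild theory of smooth affine varieties in characteristic zero, Nest and Tsygan [NT, Theorem 7.1] identified the acting algebra with the differential operators on forms.

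### New results

We first remove the twist and add the cyclotomic structure.

**Theorem A.** *For every $E_1$-ring $R$, the spectrum $THH(THC(R))$ is an $E_1$-algebra in genuine cyclotomic spectra, and $THH(R)$ is a left module over it.*

This is a formal consequence of results of Lurie and of [ABG, Ma]. The main results are the next two theorems. The first identifies the algebra and its action.

Let $\Lambda$ be a connective $E_\infty$-ring that is Noetherian, meaning that $\pi_0\Lambda$ is Noetherian and each $\pi_i\Lambda$ is finitely generated. The main example is the sphere $\mathbb S$. For a commutative $\pi_0\Lambda$-algebra $R$ essentially of finite type, put

$$T=THH(R/\Lambda),\qquad \mathcal D=THH(THC(R/\Lambda)/\Lambda),\qquad I=\ker\big(\pi_0(R\otimes_\Lambda R)\to R\big).$$

There is an algebra map $T\to\mathcal D$ (see §3). Let $\Gamma_I$ denote derived $I$-power torsion. For a $T$-module $M$, the spectrum $\Gamma_I\mathrm{Hom}_\Lambda(T,M)$ is the derived form of Grothendieck's differential operators from $T$ to $M$; compare [Ji].

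**Theorem B.** *Let $R$ be a regular ring essentially of finite type over $\pi_0\Lambda$. For every $n\ge0$, the action induces an equivalence of spectra with $\mathbb T$-action*

$$\tau_{\le n}T\otimes_T\mathcal D\ \simeq\ \Gamma_I\mathrm{Hom}_\Lambda(T,\tau_{\le n}T).$$

*In particular:*

1. *If $\Lambda=\mathbb S$ and $R$ is $\mathbb Z$ or $\mathbb F_p$, then $\lim_n(\tau_{\le n}T\otimes_T\mathcal D)\simeq\mathrm{End}_{\mathbb S}(THH(R))$.*
2. *If $R$ is smooth over a field $\Lambda$ of any characteristic, then $\pi_*\mathcal D$ is the ring of all Grothendieck differential operators on the $R$-module $\Omega^*_{R/\Lambda}$.*

With $\Lambda=\mathbb S$, the theorem covers all smooth algebras over finite fields and over rings of integers.

To state the calculation, call a finitely supported sequence $\mathbf m=(m_0,m_1,\dots)$ of nonnegative integers a *weight*. For $\mathbf m\ne0$, let $s(\mathbf m)$ be the number of nonzero entries, and let $v(\mathbf m)$ be the largest $v$ with $p^v\mid\mathbf m$. Put

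$$b_i(m)=\Big\lfloor\frac mp\Big\rfloor+\Big\lfloor\frac{m-1}p\Big\rfloor-2p^im,\qquad b(\mathbf m)=\sum_{m_i>0}b_i(m_i),\qquad u_{\mathbf m}=z^{b(\mathbf m)}(1+z)^{s(\mathbf m)-1}.$$

The *series* of a graded $W(k)$-module $V_*$ is $\sum_q\mathrm{length}(V_q)z^q$.

**Theorem C.** *Let $k$ be a perfect field of characteristic $p>0$, and let $Z=THC(k)$.*

1. *For every $r\geq1$ there is an additive decomposition*
$$TR^r_*(Z)=W_r(k)[\sigma]\oplus\bigoplus_{\mathbf m\ne0}TR^r_*(\mathbf m),\qquad|\sigma|=2.$$
*Each $TR^r_*(\mathbf m)$ is killed by $p$. With $\ell=\min(r-1,v(\mathbf m))$, its series is*
$$\frac{u_{\mathbf m}}{1-z}\quad\text{if }\ell=0,\qquad\qquad\frac{(1+z)u_{\mathbf m}-z^{-1}u_{\mathbf m/p^\ell}}{1-z}\quad\text{if }\ell\ge1.$$

2. *We have $TR_0(Z)=W(k)$, and $TR_q(Z)\cong\prod_{\mathbb N}k$ for $q\le-4$. All other groups $TR_q(Z)$ vanish.*

3. *We have $TC_{-q}(Z)\cong TC_{-q}(k)\oplus k^{d_q}$ for all integers $q$, where*
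$$\sum_q d_qx^q=\frac{x^4}{(1-x^2)^2}\prod_{i\ge1}\frac{1+x^{2p^i-1}}{1-x^{2p^i-2}}.$$

For $k=\mathbb F_p$ and $r=1$, this agrees with (1). **It shows that the first formula in (1) is false for every $r\ge2$, and that the second is also false.** Those formulas give an element of order $p^r$ in $TR^r_{-2}$ and an element of infinite order in $TR_{-2}$. By Theorem C, the first group is killed by $p$ and the second is zero. Remark 7 identifies a step of [HKSZ] that fails.

We do not determine the products in Theorem C. The equivariance in Theorem B is Borel equivariance.

## 2. Proof of Theorem A

Let $\mathcal C$ be the symmetric monoidal $\infty$-category of $E_1$-algebras over $\mathbb S$, or more generally over $\Lambda$. We use Lurie's theorem on centers [HA, §5.3.1, especially 5.3.1.15 and 5.3.1.30]. It says that among algebra objects of $\mathcal C$ acting on $R\in\mathcal C$, there is a final one, $Z$. Moreover, the action $\mu\colon Z\otimes R\to R$ is adjoint to an equivalence

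$$Z\simeq\mathrm{Hom}_{R\otimes R^{op}}(R,R).\tag{2}$$

Thus $THC(R)$ is an algebra in $\mathcal C$, and $R$ is a module over it in $\mathcal C$. Every symmetric monoidal functor on $\mathcal C$ preserves this structure. Applying $THH(-/\Lambda)$ gives the action used in Theorem B.

For the genuine statement, let $\mathcal O$ be the category of orthogonal ring spectra whose unit is a cofibration of orthogonal spectra. It contains the cofibrant rings and is closed under smash products, and these products preserve weak equivalences. Its symmetric monoidal localization is therefore $\mathrm{Alg}_{E_1}(\mathrm{Sp})$ [HA, §§4.1.7–4.1.8].

On $\mathcal O$, the cyclic bar construction followed by change to the complete universe has the following properties, with no connectivity assumption [ABG, §4; Ma, §§3–5]:

- It is strong symmetric monoidal, and smash products of its values compute derived smash products for finite subgroups.
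- It takes weak equivalences to equivalences on the fixed points of all finite subgroups.
- The norm diagonals give compatible, monoidal, natural equivalences $THH\to\Phi^{C_n}THH$.

It therefore descends to a symmetric monoidal functor from $E_1$-rings to genuine cyclotomic spectra. Apply this functor to $(Z,R)$. ∎

In [HKSZ, §3], fixed points for $\mathbb T$ itself are supplied by $F(E\mathcal F_+,-)$, where $\mathcal F$ is the family of finite subgroups. This functor is lax monoidal, so the untwisted algebra and module exist with that convention too.

## 3. Proof of Theorem B

The proof combines Koszul duality for Hochschild homology, in the spirit of [Ca, AF], with the torsion methods of [DGI]. We prove the form of duality that we need.

In this section $\otimes=\otimes_\Lambda$ and $Z=THC(R/\Lambda)$. Put $A=R\otimes R$, regarded as an $R$-algebra through the first factor. Write $HH$ for Hochschild homology over $R$, and $X^\vee=\mathrm{Hom}_R(X,R)$.

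We use three standard facts.

- The rings $A$ and $T=R\otimes_AR$ are Noetherian, by the Hilbert basis theorem [HA, 7.2.4.31] and localization.
- Every finitely generated module over the regular ring $R$ is perfect.
- Let $K$ be the Koszul $A$-module on a finite generating set of $I$. If $X$ is $I$-power torsion, a map $X\to Y$ induces $X\simeq\Gamma_IY$ exactly when $\mathrm{Hom}_A(K,X)\to\mathrm{Hom}_A(K,Y)$ is an equivalence. This holds because $K$ generates the torsion modules.

### Step 1. Linearity of the action

The action of $R$ on itself gives a map $\iota\colon R\to Z$ of algebras in $\mathcal C$, and hence $T\to\mathcal D$.

For an $E_\infty$-algebra $C$, a $C$-module in $\mathcal C$ is the same as an $E_1$-$C$-algebra: both are modules for the monad $C\otimes-$. Left and right multiplication through $\iota$ therefore make $Z$ an $E_1$-$A$-algebra. Let $\nu\colon Z\otimes_RA\to Z$ be the structure map, and let $\epsilon\colon Z\to R$ be the action on the unit. Associativity of the action gives

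$$\mu\simeq\epsilon\nu\colon\quad Z\otimes R=Z\otimes_RA\longrightarrow R.$$

These are maps of left $Z$-modules in $\mathcal C$, so they are maps of $R$-algebras.

For a $T$-module $M$, the action gives a $T\otimes T$-linear map

$$\alpha_M\colon M\otimes_T\mathcal D\to M\otimes_T\mathrm{End}_\Lambda(T)\to\mathrm{Hom}_\Lambda(T,M).$$

It is equivariant for $M=\tau_{\le n}T$. The modules $M$ for which $\alpha_M$ identifies its source with $\Gamma_I$ of its target form a thick subcategory. By the first two facts, $\tau_{\le n}T$ lies in the thick subcategory generated by $R$. It therefore suffices to treat $M=R$.

Base change gives

$$H:=R\otimes_T\mathcal D=HH(Z),\qquad L:=R\otimes T=HH(A).$$

The map $\alpha_R\colon H\to L^\vee$ is the $L$-linear map adjoint to $HH(\epsilon)\colon H\to R$.

The ideal $I$ annihilates $\pi_*Z$, since that ring is graded commutative. The $A$-module $H$ is the realization of $Z^{\otimes_R(\bullet+1)}$, with $A$ acting on the zeroth factor. Hence $H$ is $I$-power torsion. It remains to prove that

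$$\mathrm{Hom}_A(K,H)\longrightarrow(K\otimes_AL)^\vee\tag{3}$$

is an equivalence.

### Step 2. Duality with coefficients

Put $A^e=A\otimes_RA^{op}$ and $Z^e=Z\otimes_RZ^{op}$. Through $\mu$, the ring $R$ is a $Z\otimes_RA$-bimodule. So for each $A$-bimodule $N$ we obtain a $Z$-bimodule

$$D(N)=\mathrm{Hom}_{A^e}(N,R).$$

Evaluation $D(N)\otimes_RN\to R$ is a map of bimodules over $\mu$. It induces

$$HH(Z;D(N))\otimes_RHH(A;N)=HH(Z\otimes_RA;D(N)\otimes_RN)\to HH(R)=R.$$

Let $\theta_N\colon HH(Z;D(N))\to HH(A;N)^\vee$ be the adjoint map.

**Lemma 1.** *The map $Z\to D(A)$ adjoint to $\mu$ and the action map $Z^e\to D(R)$ are equivalences.*

*Proof.* Base change identifies $D(A)$ with $\mathrm{Hom}_{R\otimes R^{op}}(R,R)$, so the first map is (2).

Since $\mathrm{End}_A(R)=\mathrm{Hom}_{A^e}(A,\mathrm{End}_R(R))=D(A)$, the action map $Z\to\mathrm{End}_A(R)=T^\vee$ is an equivalence. The same holds for the opposite algebras. The second map is therefore the Künneth map

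$$T^\vee\otimes_RT^\vee\to(T\otimes_RT)^\vee=\mathrm{Hom}_R(T,T^\vee).$$

For coconnective $M$ we have $\mathrm{Hom}_R(T,M)=\mathrm{colim}_j\mathrm{Hom}_R(\tau_{\le j}T,M)$. Apply this with $M=R$ and $M=T^\vee$. The claim follows because each $\tau_{\le j}T$ is perfect over $R$. ∎

**Lemma 2.** *Let $N$ be a connective $A$-module whose homotopy groups are finitely generated and $I$-power torsion. Regard it as a bimodule through $A^e\to A$. Then $\theta_N$ is an equivalence.*

*Proof.* First take $N=R$. By Lemma 1, the source is $HH(Z;Z^e)=Z$, and the pairing is

$$(Z\otimes_RA)\otimes_{A^e}R\xrightarrow{\ \mu\otimes1\ }R\otimes_{A^e}R\to R.$$

Under the adjunction $(A\otimes_{A^e}R)^\vee=D(A)$, the map $\theta_R$ is thus the first equivalence of Lemma 1.

It follows that $\theta$ is an equivalence on the thick subcategory generated by $R$. Each $\pi_iN$ has a finite filtration by finitely generated $R$-modules. By regularity, every $\tau_{\le j}N$ lies in this subcategory.

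Finally, $D(\tau_{>j}N)$ and $HH(A;\tau_{>j}N)^\vee$ are concentrated in degrees less than $-j$. Hence

$$D(N)=\mathrm{colim}_jD(\tau_{\le j}N),\qquad HH(A;N)^\vee=\mathrm{colim}_jHH(A;\tau_{\le j}N)^\vee.$$

Since $HH(Z;-)$ preserves colimits, $\theta_N$ is a colimit of equivalences. ∎

### Step 3. Conclusion

For a perfect $A$-module $N$, evaluation followed by $\epsilon$ is a bimodule map

$$\mathrm{Hom}_A(N,Z)\otimes_RN\to Z\to R$$

over $\epsilon\nu=\mu$. Its adjoint $\mathrm{Hom}_A(N,Z)\to D(N)$ is natural in $N$. It is an equivalence for $N=A$ by Lemma 1, and hence for all perfect $N$. Taking $N=K$ gives

$$HH(Z;D(K))\simeq\mathrm{Hom}_A(K,H),\qquad HH(A;K)=K\otimes_AL.$$

Under these identifications, $\theta_K$ is (3). Indeed, on cyclic bar constructions both pairings apply evaluation in the zeroth factor, then $\nu$ in the other factors, and then $\epsilon$ in every factor. Lemma 2 applies to $K$, so (3) is an equivalence. This proves the main assertion.

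In case (1) of the theorem we have $I=0$, and we pass to the limit over $n$.

In case (2), the Hochschild–Kostant–Rosenberg theorem gives $T\simeq\bigoplus_i\Sigma^i\Omega^i$ as an $R$-module. This is bounded, so $\mathcal D\simeq\Gamma_I\mathrm{End}_\Lambda(T)$. For finitely generated projective $R$-modules $P,P'$,

$$\Gamma_I\mathrm{Hom}_\Lambda(P,P')=\mathrm{colim}_j\mathrm{Hom}_R(A/I^j\otimes_RP,P').$$

The modules of principal parts $A/I^j\otimes_RP$ are projective, by smoothness. So the right side is discrete, and it is by definition the module of differential operators. The identification preserves products because it is induced by the action. ∎

## 4. A weight decomposition

From now on $Z=THC(k)$ and $T=THH(k)$. The spectrum $THH(Z)$ is not bounded below, but we will split it into genuine summands that are. The method follows work on truncated polynomial and graded algebras [HM2, Sp, BM].

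Let $X_i$ be the free orthogonal spectrum on $S^0$ in level $2p^i$. It is a cofibrant model of $S^{-2p^i}$. Let $P_i=\bigvee_{j<p}X_i^{\wedge j}$ be its tensor algebra truncated at length $p$, and put

$$P=\mathrm{colim}_N(P_0\wedge\dots\wedge P_N).$$

**Lemma 3.** *There is an equivalence of $E_1$-$k$-algebras $Z\simeq k\otimes P$.*

*Proof.* By the Mahowald–Hopkins theorem in the form of [KN, §1], $k\otimes\mathbb F_p$ is the free $E_2$-$k$-algebra $k[\Omega^2S^3]$ on a class of degree one. The restriction map

$$Z=\mathrm{End}_{k\otimes k}(k)\to\mathrm{End}_{k\otimes\mathbb F_p}(k)=C^*(\Omega S^3;k)$$

is dual to $k\otimes_{\mathbb F_p}THH(\mathbb F_p)\to THH(k)$. That map is an equivalence by Bökstedt periodicity for perfect fields [HM1]. Thus

$$\pi_*Z=\Gamma_k[\rho]\cong\bigotimes_{i\ge0}k[x_i]/(x_i^p)=\pi_*(k\otimes P),\qquad x_i=\gamma_{p^i}(\rho).$$

It remains to show that both algebras are formal. Give the free $E_2$-algebra an auxiliary grading with its generator in grade one. Its bar construction $k[\Omega S^3]$ has polynomial homotopy on a class of degree two and grade one. Hence $Z$ underlies a graded algebra whose grade $-n$ part is concentrated in degree $-2n$. So does $k\otimes P$, with $X_i$ in grade $-p^i$.

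On a graded minimal $A_\infty$-model, the operation of arity $j$ preserves grade and has degree $j-2$. It must therefore vanish unless $j=2$. ∎

Counting copies of each $X_i$ in the cyclic bar construction gives a splitting of genuine spectra

$$THH(Z)\simeq\bigoplus_{\mathbf m}Y(\mathbf m),\qquad Y(\mathbf m)=T\otimes B(\mathbf m),\qquad B(\mathbf m)=\bigotimes_iB_i(m_i).$$

Here $B_i(m)$ is the length $m$ part of $THH(P_i)$, and $B_i(0)=\mathbb S$.

The norm diagonal multiplies lengths by $p$. Consequently $\Phi^{C_p}B(\mathbf m)$ is $B(\mathbf m/p)$ if $p\mid\mathbf m$, and is zero otherwise. The same holds for $Y(\mathbf m)$.

**Lemma 4.** *For $m\geq 1$, the genuine $\mathbb T$-spectrum $B_i(m)$ is finite. As $\mathbb Z_p$-modules with Borel action,*

$$\mathbb Z_p\otimes B_i(m)\simeq\begin{cases}\Sigma^{b_i(m)}\mathbb Z_p[\mathbb T]&\text{if }p\nmid m,\\ \Sigma^{b_i(m)}\mathbb F_p\text{ with trivial action}&\text{if }p\mid m.\end{cases}$$

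*Proof.* The length $m$ part of the cyclic bar construction of a tensor algebra on $X$ is the standard cyclic $(m-1)$-simplex, smashed over its automorphism group $C_m$ with $X^{\wedge m}$. That cyclic simplex realizes to $\mathbb T\times\Delta^{m-1}$. Truncation collapses the faces on which $p$ consecutive letters have been multiplied, as in [HM2, §3]. Thus

$$B_i(m)\cong\mathbb T_+\wedge_{C_m}(N_m\wedge X_i^{\wedge m}),$$

where $N_m$ is a finite pointed $C_m$-complex independent of $i$.

Put $\lambda_d=\mathbb C(1)\oplus\dots\oplus\mathbb C(d)$. The $C_m$-spectrum $X_i^{\wedge m}=S^{-p^i\mathbb C[C_m]}$ is the restriction of $S^{-p^i\lambda_m}$. The projection formula gives

$$B_i(m)\simeq S^{-p^i\lambda_m}\otimes(\mathbb T_+\wedge_{C_m}N_m).$$

The last factor is the length $m$ part of the cyclic bar construction of the pointed monoid $\{0,1,x,\dots,x^{p-1}\}$. Put $d=\lfloor(m-1)/p\rfloor$. By [HM2, Theorem B], this factor is

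$$S^{\lambda_d}\wedge(\mathbb T/C_m)_+\quad\text{if }p\nmid m,\qquad S^{\lambda_d}\wedge\mathrm{cofib}\big((\mathbb T/C_{m/p})_+\to(\mathbb T/C_m)_+\big)\quad\text{if }p\mid m.$$

In the first case, $\mathbb T\to\mathbb T/C_m$ is a $\mathbb Z_p$-homology equivalence. In the second, the cofiber has homology $\mathbb F_p$, concentrated in degree one.

A Borel $\mathbb T$-action on a $\mathbb Z_p$-module concentrated in one degree is trivial, because $B\mathbb T$ is simply connected. This applies to the chains on the cofiber and on the representation spheres. Adding the degrees gives $b_i(m)$. ∎

## 5. The fixed points

We use the following known calculations [NS, §IV.4; BMS, Propositions 6.2 and 6.3]. There is an equivariant $E_\infty$-map $\mathbb Z_p\to T$, with trivial action on $\mathbb Z_p$. On homotopy groups, the Frobenius $\varphi_T\colon T\to T^{tC_p}$ is the localization $k[\sigma]\to k[\sigma^{\pm1}]$, up to a Frobenius twist. Moreover,

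$$\pi_*T^{h\mathbb T}=W(k)[\sigma,t]/(\sigma t-p),\qquad\pi_*T^{t\mathbb T}=W(k)[t^{\pm1}],\qquad|t|=-2.\tag{4}$$

The canonical map inverts $t$. Up to units, the Frobenius sends $\sigma$ to $t^{-1}$ and $t$ to $pt$. Since $k$ is perfect, Frobenius twists do not affect lengths, and we suppress them.

Smashing with a finite genuine spectrum commutes with Borel completion. Applying $\Phi^{C_p}$ and Lemma 4 therefore identifies the Frobenius $Y(\mathbf m)\to Y(p\mathbf m)^{tC_p}$ with

$$\varphi_T\otimes B(\mathbf m)=\varphi_T\otimes_{\mathbb Z_p}(\mathbb Z_p\otimes B(\mathbf m)).\tag{5}$$

Let $G$ be a finite $p$-subgroup of $\mathbb T$, or $\mathbb T$ itself. Put

$$g=\frac1{1-z}\quad\text{if $G$ is finite},\qquad g=\frac z{1-z^2}\quad\text{if }G=\mathbb T.$$

**Lemma 5.** *Let $\mathbf m\neq0$, and abbreviate $Y=Y(\mathbf m)$, $b=b(\mathbf m)$ and $s=s(\mathbf m)$. Consider*

$$\mathrm{can}\colon\pi_*Y^{hG}\to\pi_*Y^{tG},\qquad\varphi\colon\pi_*Y^{hG}\to\pi_*(Y(p\mathbf m)^{tC_p})^{hG}.$$

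*(a) Suppose $p\nmid\mathbf m$ or $G=1$. Then $Y^{tG}=0$ and $\varphi$ is injective. The group $\pi_*Y^{hG}$ is killed by $p$ and has series $g\,u_{\mathbf m}$.*

*(b) Suppose $p\mid\mathbf m$ and $G\ne1$. Then $Y$ is an $\mathbb F_p$-module in Borel $\mathbb T$-spectra, and:*

- *$\pi_qY^{hG}$ and $\pi_qY^{tG}$ have the same finite length for each $q$;*
- *the kernel and cokernel of $\mathrm{can}$ both have series $zg\,u_{\mathbf m}$;*
- *$\mathrm{can}$ vanishes in degrees $\ge b+s$, and $\varphi$ vanishes in degrees $\le b-2$;*
- *$\ker(\mathrm{can})\cap\ker(\varphi)=0$.*

*Proof.* Suppose first that $p\nmid\mathbf m$. By Lemma 4, $\mathbb Z_p\otimes B(\mathbf m)$ is induced from the trivial group. It is $\mathbb T_+\otimes U$, where $U$ is a finite sum of shifts of $\mathbb Z_p$ and $\mathbb F_p$, and $U/p$ has series $u_{\mathbf m}$.

For any spectrum $X$, the spectrum $(\mathbb T_+\otimes X)^{hG}$ is naturally $X\oplus\Sigma X$ for finite $G$, and $\Sigma X$ for $G=\mathbb T$. The Tate construction vanishes. Take $X$ to be the $T$-module $T\otimes_{\mathbb Z_p}U$, whose homotopy is killed by $p$ and has series $u_{\mathbf m}/(1-z^2)$. Both $\varphi_T$ and $\varphi_T/p$ are injective on homotopy. By (5), this proves (a) in this case.

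Now suppose $p\mid\mathbf m$. We have $\mathbb F_p\otimes_{\mathbb Z_p}\mathbb F_p\simeq\mathbb F_p\oplus\Sigma\mathbb F_p$. So Lemma 4 expresses $Y$ as a sum of shifts of $T/p$, with multiplicities given by $u_{\mathbf m}$. The shifts lie between $b$ and $b+s-1$. By (5), the Frobenius is the corresponding sum of shifts of $\varphi_T/p$. This proves (a) for $G=1$.

For $G=\mathbb T$, formula (4) gives

$$\pi_*(T/p)^{h\mathbb T}=k[\sigma,t]/(\sigma t),\qquad\pi_*(T/p)^{t\mathbb T}=k[t^{\pm1}],$$

with $\ker(\mathrm{can})=(\sigma)$ and $\ker(\varphi)=(t)$. All the assertions of (b) follow in this case.

For finite $G\ne1$, the Euler class of the circle bundle $BG\to B\mathbb T$ vanishes mod $p$. So for $\mathbb F_p$-modules $X$ with $\mathbb T$-action there is a natural splitting

$$X^{hG}\simeq X^{h\mathbb T}\oplus\Sigma^{-1}X^{h\mathbb T}.$$

It extends compatibly to $X^{tG}=\mathrm{colim}_j(S^{j\mathbb C(1)}\otimes X)^{hG}$. Thus we add a second copy of the previous calculation, shifted down by one. This gives (b). ∎

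For finite $n$, write $Y(\mathbf m)^{(n)}=Y(\mathbf m)^{C_{p^n}}$, and put $Y(\mathbf m)^{(\infty)}=\lim_{\mathsf F}Y(\mathbf m)^{(n)}$. Fix $\mathbf m\ne0$ and $0\le n\le\infty$. Set

$$\ell=\min(n,v(\mathbf m)),\qquad Y_j=Y(\mathbf m/p^j),\qquad G_j=C_{p^{n-j}},$$

where $G_j$ means $\mathbb T$ if $n=\infty$.

The geometric fixed points of $Y(\mathbf m)$ are bounded below. The iterated pullback formula of [NS, Corollary II.4.7] therefore gives a fiber sequence

$$Y(\mathbf m)^{(n)}\to\prod_{j=0}^{\ell}Y_j^{hG_j}\xrightarrow{\ \Psi\ }\prod_{j=0}^{\ell-1}Y_j^{tG_j},\qquad\Psi(y)_j=\mathrm{can}(y_j)-\varphi(y_{j+1}).\tag{6}$$

Here we use $Y_j^{tG_j}\simeq(Y_j^{tC_p})^{hG_{j+1}}$ [NS, Lemmas II.4.1 and II.4.2]. The products stop as shown because geometric fixed points vanish beyond $v(\mathbf m)$, and $Y_\ell^{tG_\ell}=0$.

The case $n=\infty$ follows by taking limits, since $X^{h\mathbb T}=\lim_nX^{hC_{p^n}}$ for $p$-complete $X$. The map $\mathsf R$ drops the factors with $j=0$.

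Let $J^n(\mathbf m)\subset\pi_*Y(\mathbf m)^{(n)}$ be the image of the boundary map of (6). It is zero if $\ell=0$.

**Proposition 6.** *Suppose $\ell\ge1$.*

1. *The quotient $\pi_*Y(\mathbf m)^{(n)}/J^n(\mathbf m)$ has series $zg\,u_{\mathbf m}$. The subgroup $J^n(\mathbf m)$ has series*
$$g\,(u_{\mathbf m}-z^{-1}u_{\mathbf m/p^\ell}).\tag{7}$$
2. *The map $\mathsf R$ sends both $\pi_*Y(\mathbf m)^{(n)}$ and $J^n(\mathbf m)$ onto $J^{n-1}(\mathbf m/p)$.*
3. *For finite $n$, the group $\pi_*Y(\mathbf m)^{(n)}$ is killed by $p$.*

*Proof.* The key point is that the two maps in each component of $\Psi$ are never both nonzero in the same degree. For $m\ge1$,

$$b_i(m)-b_i(pm)=1+\Big\lfloor\frac mp\Big\rfloor+\Big\lfloor\frac{m-1}p\Big\rfloor+2m\big((p-1)p^i-1\big).$$

This is at least one, and it is at least two if $p\mid m$. Put $\mathbf w=\mathbf m/p^{j+1}$ and $s=s(\mathbf m)$. Then $b(\mathbf w)\ge b(p\mathbf w)+s$, with strict inequality if $p\mid\mathbf w$.

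By Lemma 5, $\mathrm{can}$ on $Y_j^{hG_j}$ vanishes in degrees $\ge b(p\mathbf w)+s$. By the same lemma and this inequality, $\varphi$ on $Y_{j+1}^{hG_{j+1}}$ vanishes in all smaller degrees. This proves the key point.

Hence $\Psi(y)=0$ forces $\mathrm{can}(y_j)=\varphi(y_{j+1})=0$ for every $j<\ell$. Lemma 5(b) gives $y_j=0$ for $0<j<\ell$, and Lemma 5(a) gives $y_\ell=0$. Thus

$$\ker\Psi=\{(y_0,0,\dots,0):\mathrm{can}(y_0)=0\}.\tag{8}$$

This has series $zg\,u_{\mathbf m}$.

To compute the cokernel, count lengths in each degree. For $j<\ell$, the source and target factors with index $j$ have equal length. So the series of the cokernel is that of the kernel minus that of $\pi_*Y_\ell^{hG_\ell}$. This is $zg\,u_{\mathbf m}-g\,u_{\mathbf m/p^\ell}$. Shifting down by one proves (1).

Dropping the zeroth factors is zero on (8) and surjective on cokernels. This proves (2).

For (3), let $x\in\pi_*Y(\mathbf m)^{(n)}$ have image $(y_0,0,\dots,0)$. Since $\mathrm{can}(y_0)=0$, the class $y_0$ is the norm of some $w\in\pi_*(Y_0)_{hG_0}$. Let $x'$ be the image of $w$ under $(Y_0)_{hG_0}\to Y(\mathbf m)^{(n)}$. Then $x-x'\in J^n(\mathbf m)$.

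By Lemma 5(b), $(Y_0)_{hG_0}$ and all the Tate terms in (6) are $\mathbb F_p$-modules. Hence $px'=0$ and $p(x-x')=0$. ∎

**Proof of Theorem C(1).** Genuine fixed points commute with direct sums. Weight zero contributes $TR^r_*(k)=W_r(k)[\sigma]$ by [HM1]. For the other weights, take $n=r-1$. Apply Lemma 5(a) if $\ell=0$, and Proposition 6 otherwise. ∎

**Remark 7.** The proposition in [HKSZ, §7] asserts that $\mathsf R(\gamma_i\rho)=\gamma_i\rho$. By Proposition 6(2), however, $\mathsf R\colon TR^2_*(Z)\to THH_*(Z)$ vanishes on every nonzero weight. In particular, $\rho$ is not in its image.

## 6. TR and TC

Weight zero contributes $TC(k)$ and $TR(k)$, and the latter is $W(k)$ concentrated in degree zero [HM1]. Write $\widetilde{TR}$ and $\widetilde{TC}$ for the complementary summands.

**Proof of Theorem C(2).** The map $\mathsf R$ preserves the ratio $\mathbf a=\mathbf m/p^n$. This ratio ranges over the nonzero finitely supported sequences in $\mathbb Z[1/p]_{\ge0}$. Put

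$$\mathcal L(\mathbf a)=\lim_{n,\mathsf R}Y(p^n\mathbf a)^{(n)}.$$

Let $c\ge0$ be minimal such that $\mathbf w=p^c\mathbf a$ is integral. Throughout this tower we have $\ell=n-c$ and $\mathbf m/p^\ell=\mathbf w$.

By Proposition 6(2), the subgroups $J$ form a surjective tower, and the quotient tower has zero transition maps. Hence $\lim^1$ vanishes and $\pi_*\mathcal L(\mathbf a)=\lim_nJ^n(p^n\mathbf a)$. For $n>c$, the series (7) equals

$$(1+z)^{s(\mathbf w)-1}\sum_{b(p^n\mathbf a)\le i\le b(\mathbf w)-2}z^i.$$

Since $b(p^n\mathbf a)\to-\infty$, the surjective tower stabilizes in each degree. Thus $\pi_*\mathcal L(\mathbf a)$ is a graded $k$-vector space with series

$$\frac{z^{-2}u_{\mathbf w}}{1-z^{-1}},\tag{9}$$

expanded in powers of $z^{-1}$.

We must also pass the limit through the sum over weights. Since $b_i(m)+1\le-p^im$, the top degree in (9) is at most

$$-3-\sum_ip^iw_i\ \le\ -4.\tag{10}$$

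The same bound holds for the quotients $J^n(p^n\mathbf a)$. So for fixed $n$ and a fixed degree, only finitely many of the groups $J^n(\mathbf m)$ are nonzero. Their sum is therefore their product. The quotient of $\pi_*\widetilde{TR}{}^{\,n+1}$ by this sum again has zero transition maps. It follows that the projections induce an equivalence

$$\widetilde{TR}\simeq\prod_{\mathbf a}\mathcal L(\mathbf a).\tag{11}$$

By (10), the right side has no homotopy above degree $-4$. In each degree it is a countable product of finite-dimensional vector spaces. Each of the infinitely many sequences $\mathbf a=(p^{-c},0,\dots)$ has $u_{\mathbf w}=z^{-2}$, and so contributes a copy of $k$ in every degree $\le-4$. ∎

**Proof of Theorem C(3).** Under (11), the map $\mathsf F$ sends $\mathcal L(\mathbf a)$ to $\mathcal L(p\mathbf a)$. Each orbit of multiplication by $p$ contains a unique weight $\mathbf w$ with $p\nmid\mathbf w$. The fiber of $1-\mathsf F$ on the product over one orbit is the homotopy limit along $\mathsf F$. Interchanging limits gives

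$$\widetilde{TC}\simeq\prod_{p\nmid\mathbf w}\ \lim_{c,\mathsf F}\mathcal L(p^{-c}\mathbf w)\simeq\prod_{p\nmid\mathbf w}\ \lim_{v,\mathsf R}Y(p^v\mathbf w)^{(\infty)}.$$

In the middle expression, the towers of homotopy groups consist of finite-dimensional $k$-vector spaces and semilinear maps. They have no $\lim^1$, so the limit groups are killed by $p$.

To find their dimensions, use the last expression and Proposition 6 with $n=\infty$. The series (7) is again a Laurent polynomial. Indeed, $u_{p^v\mathbf w}-z^{-1}u_{\mathbf w}$ vanishes at $z=\pm1$ for $v\geq 1$; when $s(\mathbf w)=1$, this uses that $b(p^v\mathbf w)$ is odd and $b(\mathbf w)$ is even. Expand in $x=z^{-1}$ and let $v\to\infty$ as before. We obtain

$$\sum_qd_qx^q=\frac{x^2}{1-x^2}\sum_{p\nmid\mathbf w}u_{\mathbf w}.\tag{12}$$

By (10), this sum is finite in each degree.

It remains to evaluate it. Fix $i$ and put $y=x^{2p^i}$. Summing geometric series gives

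$$1+(1+z)\sum_{m\ge1}z^{b_i(m)}=\frac{(1+zy)(1+y+\dots+y^{p-1})}{1-z^2y^p},$$

$$1+(1+z)\sum_{m\ge1}z^{b_i(pm)}=\frac{1+zy^p}{1-z^2y^p}.$$

Put $Q=\prod_{i\ge1}(1+x^{2p^i-1})/(1-x^{2p^i-2})$. The products of these two expressions over $i\ge0$ are $Q/(1-x)$ and $Q$, respectively. Their difference is $(1+z)\sum_{p\nmid\mathbf w}u_{\mathbf w}$. Hence

$$\sum_{p\nmid\mathbf w}u_{\mathbf w}=\frac{x^2Q}{1-x^2}.$$

Substituting into (12) completes the proof. ∎

The two main calculations can be checked against each other. For $k=\mathbb F_p$, the weight decomposition shows that $THH(Z)/\sigma$ has series $Q/(1-x)$. Theorem B independently identifies this spectrum with $\mathrm{Hom}_{\mathbb S}(THH(\mathbb F_p),\mathbb F_p)$. The Steenrod algebra has series $(1+x)Q$, so the latter has series $(1+x)Q/(1-x^2)$, which is the same.

## References

- [ABG] V. Angeltveit, A. Blumberg, T. Gerhardt, M. Hill, T. Lawson, M. Mandell, *Topological cyclic homology via the norm*, Doc. Math. 23 (2018).
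- [AF] D. Ayala, J. Francis, *Poincaré/Koszul duality*, Comm. Math. Phys. 365 (2019).
- [BM] H. Ö. Bayındır, T. Moulinos, *Algebraic K-theory of $THH(\mathbb F_p)$*, arXiv:2009.05827.
- [BMS] B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral p-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).
- [Ca] J. Campbell, *Derived Koszul duality and topological Hochschild homology*, arXiv:1401.5147.
- [DGI] W. Dwyer, J. Greenlees, S. Iyengar, *Duality in algebra and topology*, Adv. Math. 200 (2006).
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [HKSZ] P. Hu, I. Kriz, P. Somberg, F. Zou, *Equivariant operations in topological Hochschild homology*, arXiv:2504.07064.
- [HM1] L. Hesselholt, I. Madsen, *On the K-theory of finite algebras over Witt vectors of perfect fields*, Topology 36 (1997).
- [HM2] L. Hesselholt, I. Madsen, *Cyclic polytopes and K-theory of truncated polynomial algebras*, Invent. Math. 130 (1997).
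- [Ho] G. Horel, *Factorization homology and calculus à la Kontsevich Soibelman*, J. Noncommut. Geom. 11 (2017).
- [Ji] A. Jiang, *The derived ring of differential operators*, arXiv:2303.16083.
- [KN] A. Krause, T. Nikolaus, *Bökstedt periodicity and quotients of DVRs*, Compos. Math. 158 (2022).
- [Ma] C. Malkiewich, *Cyclotomic structure in the topological Hochschild homology of DX*, Algebr. Geom. Topol. 17 (2017).
- [NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
- [NT] R. Nest, B. Tsygan, *On the cohomology ring of an algebra*, arXiv:math/9803132.
- [Re] S. Rezchikov, *Noncommutative Cartier formulae*, arXiv:2607.05360.
- [Sp] M. Speirs, *On the K-theory of truncated polynomial algebras, revisited*, arXiv:1901.10602.
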